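\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Fav}{Fav}
\let\Cap\relax
\DeclareMathOperator{\Cap}{Cap}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathbf i}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\title[Exact Favard length of random disc-like Cantor sets]{Exact asymptotics for the Favard length of non-homogeneous random disc-like Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

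\begin{document}

\begin{abstract}
Chang, D\k{a}browski and Del Nin determined, up to multiplicative constants, the expected Favard length of two randomly rotated versions of Garnett's Cantor sets. We find the constant, with an optimal error term: when no single generation dominates, the Favard length is asymptotically twice Mattila's lower bound. For synchronized rotations we characterize the radii for which the asymptotic formula holds almost surely. For independent rotations we show that, whenever the expected Favard length tends to zero, all projections are almost surely asymptotic to their mean, uniformly in the direction.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Projections and Favard length}
Write $\proj_\theta x=x\cdot(\cos\theta,\sin\theta)$. The \emph{Favard length} and the \emph{Riesz $1$-capacity} of a compact set $E\subset\R^2$ are
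\[
\Fav(E)=\int_0^\pi|\proj_\theta E|\,d\theta,\qquad
\Cap_1(E)=\sup_\mu \frac1{I_1(\mu)},\qquad I_1(\mu)=\iint\frac{d\mu(x)\,d\mu(y)}{|x-y|},
\]
where $\mu$ ranges over probability measures on $E$. Mattila's inequality \cite{Ma} reads
\begin{equation}\label{eq:mattila}
\Fav(E)\ge\pi^2\Cap_1(E).
\end{equation}
It follows from $\int_0^\pi\|\proj_\theta\mu\|_2^2\,d\theta=I_1(\mu)$ and Cauchy--Schwarz, and discs give equality.

Peres and Solomyak \cite{PS} asked how fast Favard length decays along the construction of a Cantor set. For the $n$th generation of the four corner set it lies between multiples of $(\log n)/n$ \cite{BV} and $(\log n)^C/n$. The upper bound is a recent theorem of Marshall and Uriarte-Tuero \cite{MU}, which builds on the power law of \cite{NPV}. For random sets the order $1/n$ can be attained in expectation \cite{PS}.

\subsection{Random Cantor sets}
We call a sequence of radii \emph{admissible} if $0<r_{k+1}\le r_k/3$ for all $k$. Let $K_0=B(0,r_0)$. To pass from $K_k$ to $K_{k+1}$, replace each disc by four equally spaced, internally tangent discs of radius $r_{k+1}$, turned through a uniformly distributed angle. In the \emph{independent model} all these angles are independent. In the \emph{synchronized model} the discs of generation $k$ share one angle $\omega_k$, and the $\omega_k$ are independent. Let $K=\bigcap K_n$, let $K(r)$ be its closed $r$-neighbourhood, and put
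\[
d_k=\frac1{4^kr_k},\qquad S_n=\sum_{k=0}^nd_k .
\]
Chang, D\k{a}browski and Del Nin \cite[Theorem 1.3]{CDD} proved that in both models
\begin{equation}\label{eq:CDD}
\E\Fav(K_n)\approx\frac1{S_n},\qquad
\E\Fav(K(r))\approx\Big(S_{n-1}+\frac1{4^nr}\Big)^{-1}\quad(r_n\le r\le r_{n-1}),
\end{equation}
with absolute constants. The case $r_k=4^{-k}$ is due to Zhang \cite{Z} (synchronized) and Vardakis--Volberg \cite{VV} (independent). For the independent model with $S_n\to\infty$, \cite[Theorem 1.7]{CDD} also gives $\limsup_{r\to0}\Fav(K(r))/\E\Fav(K(r))\le C$ almost surely.

Chang, Shmerkin and Suomala \cite{CSS} showed that this ratio tends to $1$ for a class of stochastically self-similar sets which includes the Vardakis--Volberg model, and they computed the exact asymptotics for non-degenerate uniform grid models. Their arguments use independence between different branches. We know of no earlier exact constant in the non-homogeneous setting, and of no almost sure upper bound of the right order in the synchronized model.

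\subsection{New results}
Let $\mu_n$ be normalized area on $K_n$, and set
\[
\cI_n=\E I_1(\mu_n)\approx S_n,\qquad \eps_n=\frac{\max_{k\le n}d_k}{S_n}.
\]
Note that $\eps_n\to0$ if and only if $S_n\to\infty$ and $d_n/S_n\to0$. This holds, for instance, if $r_k\approx k^a4^{-k}$ with $a\le1$.

\begin{theorem}[Exact expected decay]\label{thm:main}
For every admissible sequence, every $n$, and both models,
\[
\E\Fav(K_n)=\frac{2\pi^2}{\cI_n}\Big(1+O\Big(\eps_n\log\frac e{\eps_n}\Big)\Big),
\]
with an absolute implied constant.
\end{theorem}

We prove this in Section \ref{sec:main}. The order of the error term is attained; see Remark \ref{rem:sharp}. In Section \ref{sec:cap} we deduce that \eqref{eq:mattila} loses exactly a factor of two on these sets.

\begin{corollary}\label{cor:cap}
If $\eps_n\to0$, then in both models $\Fav(K_n)/\Cap_1(K_n)\to2\pi^2$ in probability.
\end{corollary}

The next two theorems settle when the asymptotics of Theorem \ref{thm:main} hold almost surely. For $0<\delta<1$, let $N_n(\delta)$ be the smallest number of terms among $d_0,\dots,d_n$ whose sum is at least $\delta S_n$.

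\begin{theorem}[Almost sure decay, synchronized model]\label{thm:sync}
Consider the synchronized model with admissible radii such that $\eps_n\to0$. If
\begin{equation}\label{eq:P}
\sum_n\frac{d_n}{S_n}\,e^{-N_n(\delta)}<\infty\qquad\text{for every }\delta\in(0,1),
\end{equation}
then $\cI_n\Fav(K_n)\to2\pi^2$ almost surely. If \eqref{eq:P} fails, then $\limsup_n\cI_n\Fav(K_n)>2\pi^2$ almost surely.
\end{theorem}

Since $N_n(\delta)\ge\delta/\eps_n$, condition \eqref{eq:P} holds whenever $\eps_n=o(1/\log\log S_n)$, and hence in all the examples above. If $d_n=\exp(n/(\log n)^a)$ for large $n$, with $a>0$, then $\eps_n\to0$, but \eqref{eq:P} holds only for $a>1$.

In the independent model no such condition is needed, and neither is averaging over directions.

\begin{theorem}[Every direction, independent model]\label{thm:ind}
Consider the independent model with any admissible radii such that $S_n\to\infty$. Almost surely,
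\[
\lim_{r\to0}\ \sup_\theta\left|\frac{\pi\,|\proj_\theta K(r)|}{\E\Fav(K(r))}-1\right|=0 .
\]
If moreover $\eps_n\to0$, then almost surely $\cI_n|\proj_\theta K_n|\to2\pi$ uniformly in $\theta$.
\end{theorem}

In the synchronized model there are always directions in which the four pieces of the first generation project onto each other in pairs. For Zhang's radii we show that exceptional directions can only make the projection smaller.

\begin{theorem}[Largest projection, synchronized model]\label{thm:max}
In the synchronized model with $r_k=4^{-k}$, almost surely $\cI_n\max_\theta|\proj_\theta K_n|\to2\pi$. In particular, almost surely every projection of $K$ has length zero.
\end{theorem}

We do not know whether Theorem \ref{thm:max} extends to all radii satisfying \eqref{eq:P}. For comparison, \cite{JMMR} constructs, for each $a<1$, a deterministic self-similar set of dimension one whose $r$-neighbourhoods have all projections of length $O((\log\frac1r)^{-a})$. Theorems \ref{thm:sync}, \ref{thm:ind} and \ref{thm:max} are proved in Sections \ref{sec:sync}, \ref{sec:ind} and \ref{sec:max}.

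As in \cite{Z,VV,CDD}, we build $K_n$ from the smallest scale upwards and average the overlaps over one rotation at a time. We keep all the overlaps, which turns the recursive inequality of those papers into an identity, and we control its fluctuations by the additive energy of the projection. The factor $2$ is the one in Kolmogorov's estimate for critical branching processes, an analogy exploited in \cite{PS,CSS}; see \cite{Ke} for varying environments. Condition \eqref{eq:P} is modelled on the Prokhorov--Nagaev criteria for the strong law of large numbers \cite{Na}. Treating all directions by concentration on a net is familiar from fractal percolation \cite{RS}.

\section{Definitions and basic properties}

\subsection{The discs}
Identify $\R^2$ with $\mathbb C$, and let $[4]=\{0,1,2,3\}$ and $\rho_k=r_k-r_{k+1}$. The discs of generation $k$ are $D_\ii=B(c_\ii,r_k)$, $\ii\in[4]^k$, where
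\[
c_\varnothing=0,\qquad c_{\ii j}=c_\ii+\rho_ke^{i(\omega_\ii+j\pi/2)} .
\]
Admissibility gives $\rho_k\ge\frac23r_k\ge2r_{k+1}$ and
\begin{equation}\label{eq:geom}
d_k\le(4/3)^{l-k}d_l,\qquad d_k\,r_l/r_k\le(4/9)^{l-k}d_l\qquad(k\le l).
\end{equation}
The centres of any three children of $D_\ii$ form a triangle of minimal width $\rho_k\ge 2r_{k+1}$. Hence \emph{the projections of three siblings share at most one point}.

Two points of $K_n$ \emph{split at level $k<n$} if they lie in different children of a disc of generation $k$. Their distance is then $\approx r_k$. For $x\in K_n$, such points contribute $\approx d_k$ to the potential $\int|x-y|^{-1}d\mu_n(y)$, and the generation $n$ disc of $x$ contributes $\approx d_n$. Moving all points within their discs of generation $l>k$ changes the contribution of level $k$ by $O(d_kr_l/r_k)$. By \eqref{eq:geom}, the numbers $V_n=\cI_n/(2\pi)$ therefore satisfy
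\begin{equation}\label{eq:V}
V_n\approx I_1(\mu_n)\approx S_n,\qquad|V_{n+1}-V_n|\lesssim d_{n+1}.
\end{equation}

\subsection{Generations and neighbourhoods}
Every component of $\proj_\theta K_k$ has length at least $2r_k$. So for $r_n\le r\le r_{n-1}$ and $1\le m\le n$,
\begin{equation}\label{eq:nbhd}
|\proj_\theta K_{n+1}|\le|\proj_\theta K(r)|\le(1+3^{1-m})|\proj_\theta K_{n-m}| .
\end{equation}
When $\eps_n\to0$, \eqref{eq:V} and \eqref{eq:nbhd} show that our limit statements for $K_n$ and for $K(r)$ are equivalent. In particular, the second assertion of Theorem \ref{thm:ind} follows from the first and Theorem \ref{thm:main}. The same observation on components shows that $|\proj_\theta K(r)|/r$ is non-increasing in $r$.

\subsection{Bounded differences}
We use the Azuma--Hoeffding inequality (see \cite{Mc}): martingale differences with $|\zeta_k|\le b_k$ satisfy $\P(|\sum\zeta_k|>t)\le2\exp(-t^2/(2\sum b_k^2))$. If a function of independent variables changes by at most $b_k$ when the $k$th variable is changed, then it differs from its mean by such a sum. In particular its variance is at most $\sum b_k^2$.

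\section{The expected Favard length}\label{sec:main}

Fix $n$ and $\theta$. Write $S,V,\eps$ for $S_n,V_n,\eps_n$, and put $S_{k,n}=\sum_{l=k}^nd_l$. Comparing a sum with an integral,
\begin{equation}\label{eq:B}
\sum_{k=0}^n\frac{d_k^2}{S_{k,n}}\le\int_0^S\min\Big(1,\frac{\eps S}y\Big)dy=\eps S\log\frac e\eps=:B .
\end{equation}

For use in Section \ref{sec:sync}, we allow some angles of the synchronized model to be \emph{tilted}. This means that $\omega_k$ has density $p_k(\omega)=1+\frac12\cos(q\omega+b_k)$ with respect to $d\omega/2\pi$, where the integer $q\ge1$ is bounded by an absolute constant. The angles remain independent. Let $\cF_k=\sigma(\omega_k,\omega_{k+1},\dots)$, and let $\E_k$ denote integration in $\omega_k$ alone.

\subsection{An exact recurrence relation}
Let $t_j=\rho_k\cos(\omega_k-\theta+j\pi/2)$ for $j\in[4]$. Fix $\tau\in(0,1]$; we take $\tau=1$ except in one step of Section \ref{sec:sync}. In the synchronized model, define
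\begin{equation}\label{eq:u}
u_n=\tau\mathbf 1_{[-r_n,r_n]},\qquad u_k(x)=1-\prod_{j\in[4]}\big(1-u_{k+1}(x-t_j)\big),\qquad\alpha_k=\frac14\sum_{j\in[4]}\delta_{t_j}.
\end{equation}
In the independent model, define $u_k$ and $\alpha_k$ by averaging these formulas over a uniform angle $\omega_k$ at each step, so that they are deterministic. In both cases $u_k$ is even, takes values in $[0,1]$, and vanishes outside $[-r_k,r_k]$. Put
\[
L_k=4^k\int u_k,\qquad\phi_k=\frac{u_k}{\int u_k},\qquad h_k=\phi_k*\phi_k .
\]
For $\tau=1$, the function $u_k$ is the indicator of $\proj_\theta((K_n\cap D_\ii)-c_\ii)$, $|\ii|=k$, in the synchronized model, and the expectation of that indicator in the independent model. So $L_0$ equals $|\proj_\theta K_n|$ and $\E|\proj_\theta K_n|$, respectively.

Let $J_k$ be the sum of the densities of the six variables $t_j-t_{j'}$, $j<j'$. For an untilted angle,
\begin{equation}\label{eq:J}
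J_k(t)=\frac4{\pi\sqrt{2\rho_k^2-t^2}}+\frac2{\pi\sqrt{4\rho_k^2-t^2}}\qquad(|t|<\sqrt2\rho_k).
\end{equation}
With or without a tilt, $J_k\approx r_k^{-1}$ and $|J_k'|\lesssim r_k^{-2}$ on $[-\rho_k,\rho_k]$, which contains the support of $h_{k+1}$. Define
\[
X_k[f]=4^{-k-2}\sum_{j<j'}f(t_j-t_{j'}),\qquad
\bar X_k=\E_kX_k[h_{k+1}]=4^{-k-2}\int J_kh_{k+1}\approx d_k .
\]
Let $X_k=X_k[h_{k+1}]$ in the synchronized model and $X_k=\bar X_k$ in the independent model.

For almost every $x$, at most two of the numbers $u_{k+1}(x-t_j)$ are non-zero. Expanding the product in \eqref{eq:u} thus gives $L_k=L_{k+1}-L_{k+1}^2X_k$ and $L_k\ge L_{k+1}/2$. Equivalently,
\begin{equation}\label{eq:rec}
\frac1{L_k}-\frac1{L_{k+1}}=\frac{X_k}{1-\xi_k},\qquad\text{where }\ \xi_k:=1-\frac{L_k}{L_{k+1}}=L_{k+1}X_k\in[0,\tfrac12].
\end{equation}
Also $u_k\le4u_{k+1}*\alpha_k$, that is,
\begin{equation}\label{eq:dom}
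(1-\xi_k)\phi_k\le\phi_{k+1}*\alpha_k .
\end{equation}

\begin{lemma}\label{lem:moments}
For $p\ge1$ we have $(\E L_k^p)^{1/p}\lesssim p/S_{k,n}$.
\end{lemma}
\begin{proof}
Let $a_k=(\E L_k^p)^{1/p}$. We have $L_k^p\le L_{k+1}^p(1-\xi_k)$ and $\E_k\xi_k\ge cd_kL_{k+1}$. By Jensen's inequality, $a_k^p\le a_{k+1}^p(1-cd_ka_{k+1})$. Hence $a_k^{-1}\ge a_{k+1}^{-1}+cd_k/p$. Finally, $a_n^{-1}\ge d_n/2$.
\end{proof}

\subsection{Comparison with the energy}
Let $\nu_n$ be the projection of normalized area on $B(0,r_n)$, and put
\[
\nu_k=\alpha_k*\nu_{k+1},\qquad Y_k=4^{-k-2}\int J_k\,d(\nu_{k+1}*\nu_{k+1})\approx d_k,\qquad Y=\sum_{k<n}Y_k .
\]

\begin{lemma}\label{lem:Y}
\begin{enumerate}
\item[(a)] $\sum_{k<n}|\bar X_k-Y_k|\lesssim d_n+\sum_{k<n}d_k\xi_k\lesssim B+\eps/L_0$.
\item[(b)] For $l>k$, changing the value of $\omega_l$ changes $Y_k$ by $O((4/9)^{l-k}d_l)$. Hence it changes $Y$ by $O(d_l)$.
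\item[(c)] If no angle is tilted, then $\E Y=V+O(d_n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $W_1$ be the Wasserstein distance, dual to $1$-Lipschitz functions. By \eqref{eq:dom}, $W_1(\phi_k,\phi_{k+1}*\alpha_k)\le2r_k\xi_k$. Convolution with a probability measure does not increase $W_1$. So, with $\xi_n:=1$,
\begin{equation}\label{eq:W}
W_1(h_{k+1},\nu_{k+1}*\nu_{k+1})\le2W_1(\phi_{k+1},\nu_{k+1})\le4\sum_{l=k+1}^nr_l\xi_l .
\end{equation}
Thus $|\bar X_k-Y_k|\lesssim\sum_{l>k}d_k(r_l/r_k)\xi_l$, and \eqref{eq:geom} gives the first inequality. Next, $\xi_k=L_k(L_k^{-1}-L_{k+1}^{-1})$, and $d_kL_k\le\min(2,\eps S/y)$ for $y\le1/L_k$. Therefore
\[
\sum_{k<n}d_k\xi_k\le\int_0^{1/L_0}\min(2,\eps S/y)\,dy\le2B+\eps/L_0 .
\]

(b) Changing $\omega_l$ moves $\nu_{k+1}$ by at most $2r_l$ in $W_1$. Apply \eqref{eq:geom}.

(c) Sample $x,y$ from $\mu_n$ conditioned on two given children of a disc of generation $k$. Write $x-y=v+w$, where $v$ is the difference of the two centres. The vectors $v,w$ are independent and have rotation invariant laws, $|w|\le\rho_k\le|v|/\sqrt2$, and $\proj_\theta w$ has law $\E(\nu_{k+1}*\nu_{k+1})$. The density of $\proj_\theta(v+w)$ is continuous at $0$. Computing it there by conditioning on $|v+w|$, and then by conditioning on $w$, we get
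\[
\E\frac1{\pi|v+w|}=\E\frac1{\pi\sqrt{|v|^2-(\proj_\theta w)^2}} .
\]
Sum over the $4^k$ discs and the twelve ordered pairs of children, each pair having mass $4^{-2k-2}$. By \eqref{eq:J}, the pairs splitting at level $k$ contribute exactly $2\pi\E Y_k$ to $\cI_n$. The pairs that never split contribute $O(d_n)$.
\end{proof}

\subsection{Additive energy}
In the synchronized model $X_k$ is random, and it can be much larger than $d_k$. We control it by the normalized additive energy $Q_k=4^{-k}\|h_k\|_2^2$. Since $h_k$ is a probability density on $[-2r_k,2r_k]$ bounded by $\|\phi_k\|_\infty$, we have $d_k/4\le Q_k\le1/L_k$ and $Q_n\le d_n$. The bound on $J_k$ gives
\begin{equation}\label{eq:X2}
\E_kX_k^2\lesssim d_kQ_{k+1}.
\end{equation}
Write $\beta_k=\alpha_k*\alpha_k$ and $\hat g(\zeta)=\int e^{-i\zeta x}g(x)\,dx$.

\begin{lemma}\label{lem:Q}
Consider the synchronized model.
\begin{enumerate}
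\item[(a)] If $g\in L^1\cap L^2$ is real, even and does not depend on $\omega_k$, then there is $Z\ge0$ with
\[
4^{-k}\|g*\beta_k\|_2^2\le\tfrac9{16}\,4^{-k-1}\|g\|_2^2+Z,\qquad\E_kZ\lesssim d_k^{1/3}\big(\|\hat g\|_\infty4^{-k}\|g\|_2^2\big)^{2/3}.
\]
\item[(b)] $Q_k\le64Q_{k+1}$, and $Q_k\le\frac9{16}Q_{k+1}+Z_k$, where $Z_k\ge0$ and $\E_kZ_k\lesssim d_k^{1/3}Q_{k+1}^{2/3}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The number $\|g*\beta_k\|_2^2$ is the average of $(g*g)(\rho_k\operatorname{Re}(e^{i(\omega_k-\theta)}z))$ over the $256$ sums $z$ of four elements of $\{\pm1,\pm i\}$. Exactly $36$ of these sums vanish, and they give the first term. For the others $1\le|z|\le4$, so the argument of $g*g$ has a density with $L^{3/2}$ norm $O(r_k^{-1/3})$. Now apply H\"older's inequality and the Hausdorff--Young bound $\|g*g\|_3\lesssim\|\hat g\|_\infty^{2/3}\|g\|_2^{4/3}$.

(b) By \eqref{eq:dom}, $Q_k\le(1-\xi_k)^{-4}4^{-k}\|h_{k+1}*\beta_k\|_2^2$. Here $(1-\xi_k)^{-4}\le1+30\xi_k\le16$ and $4^{-k}\|h_{k+1}*\beta_k\|_2^2\le4Q_{k+1}$. This proves the first claim. Since $\xi_kQ_{k+1}\le X_k$ and $d_k\lesssim Q_{k+1}$, the second holds with $Z_k=Z+120X_k$.
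\end{proof}

\begin{proposition}\label{prop:dec}
Let $\tau=1$. In both models $1/L_0=\E Y+M+R$, where
\[
\E M=0,\qquad\E M^2\lesssim\eps S^2,\qquad\E|R|\lesssim B,\qquad R\ge-C(B+\eps/L_0).
\]
In particular, $\E|L_0\,\E Y-1|\to0$ as $\eps\to0$, uniformly in $\theta$ and in the tilts.
\end{proposition}
\begin{proof}
Summing \eqref{eq:rec} gives the decomposition with
\[
M=\sum_{k<n}(X_k-\bar X_k)+Y-\E Y,\qquad R=\frac{d_n}2+\sum_{k<n}\frac{X_k\xi_k}{1-\xi_k}+\sum_{k<n}(\bar X_k-Y_k).
\]
The lower bound on $R$ follows from Lemma \ref{lem:Y}(a). Lemma \ref{lem:moments} and $L_{k+1}\le 2L_k$ give $\E\xi_k\lesssim d_k/S_{k,n}$, so $\E\sum d_k\xi_k\lesssim B$ by \eqref{eq:B}. This settles the independent model, where $M=0$ and $X_k\approx d_k$.

In the synchronized model, Lemma \ref{lem:Q}(b) and Young's inequality give $\E_kQ_k\le\frac58Q_{k+1}+Cd_k$. Iterate this, first as it stands and then after multiplying by $L_{k+1}\ge L_k$. We get
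\[
\E Q_k\lesssim\sum_{l=k}^n(5/8)^{l-k}d_l,\qquad\E[L_kQ_k]\lesssim\sum_{l=k}^n(5/8)^{l-k}\frac{d_l}{S_{l,n}} .
\]
Since $\frac58\cdot\frac43<1$, it follows from \eqref{eq:geom}, \eqref{eq:B} and \eqref{eq:X2} that
\[
\sum_k\E X_k^2\lesssim\sum_ld_l^2\le\eps S^2,\qquad\sum_k\E[X_k\xi_k]=\sum_k\E[L_{k+1}X_k^2]\lesssim B .
\]
The variables $X_k-\bar X_k$ are orthogonal, and $\operatorname{Var}Y\lesssim\eps S^2$ by Lemma \ref{lem:Y}(b). This proves the bounds on $M$ and $R$. They imply that $L_0\,\E Y\to1$ in probability as $\eps\to0$, and $L_0\,\E Y$ is bounded in $L^2$ by Lemma \ref{lem:moments}.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\tau=1$ and no tilts, so that $\E\Fav(K_n)=\pi\E L_0$. We must show that $V\E L_0=1+O(B/S)$. Jensen's inequality, Proposition \ref{prop:dec} and Lemma \ref{lem:Y}(c) give $\E L_0\ge1/(V+CB)$.

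For the upper bound we may assume, by Lemma \ref{lem:moments}, that $\eps$ is small. We have $(1+C\eps)/L_0\ge V'+M$, where $V'=V-CB\approx S$. Put $y=V'L_0/(1+C\eps)$ and $z=M/V'$, so that $y(1+z)\le1$. If $z\ge-\frac12$, then $y\le1-z+2z^2$, and this polynomial is positive everywhere. By the inequalities of H\"older and Chebyshev and Lemma \ref{lem:moments},
\[
\E y\le1+2\E z^2+(\E y^p)^{1/p}\,\P(z<-\tfrac12)^{1-1/p}\le1+C\eps+Cp\,\eps^{1-1/p}.
\]
Choosing $p=\log(e/\eps)$ finishes the proof.
\end{proof}

\begin{remark}\label{rem:sharp}
Take the independent model with $r_k=4^{-k}$. On $[-r_k/2,r_k/2]$, formula \eqref{eq:J} gives $\pi r_kJ_k\ge5$ and $\pi r_k^2|J_k'|\le3$. So $X_k\ge\frac5{16\pi}$, while \eqref{eq:W} gives $\sum|\bar X_k-Y_k|\le\frac4{16\pi}\sum_{l\le n}\xi_l$. Since $\sum_{k<n}\xi_k\approx\log(L_n/L_0)\approx\log n$, we get $R\gtrsim\log n$ for large $n$. The relative error in Theorem \ref{thm:main} is therefore of order exactly $(\log n)/n\approx\eps_n\log(e/\eps_n)$.
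\end{remark}

\section{Almost sure decay in the synchronized model}\label{sec:sync}

In this section $\eps_n\to0$, and $d(A)=\sum_{k\in A}d_k$. We call a sequence of events \emph{negligible} if, for some $c\in(0,1)$ and $C$, their probabilities are at most $C\exp(-cN_n(c))$ for all large $n$. These two constants may depend on fixed parameters, but not on $n$ or $\theta$.

\subsection{Deviation estimates}
\begin{lemma}\label{lem:conc}
Fix $\delta\in(0,1)$ and $b\ge1$. The following events are negligible:
\begin{enumerate}
\item[(a)] $\{|\sum_{k\le n}\zeta_k|>\delta S\}$, if the $\zeta_k$ are martingale differences, in some order, with $|\zeta_k|\le bd_k$;
\item[(b)] $\{d(\cR)>4\delta S\}$, if $\cR\subset\{0,\dots,n\}$ is a random set with $\P(A\subset\cR)\le\delta^{\#A}$ for all $A$;
\item[(c)] $\{\int_0^\pi Z(\theta)\,d\theta>\pi z+\delta\}$, if $z\ge0$, $\E Z(\theta)^2\le b$, and the events $\{Z(\theta)>z\}$ are negligible.
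\end{enumerate}
\end{lemma}
\begin{proof}
Let $N=N_n(c)$, which tends to infinity. The $N-1$ largest $d_k$ have sum less than $cS$, and the remaining ones are at most $D=cS/(N-1)$. For (a), take $c=\delta/(2b)$ and apply Azuma--Hoeffding to the remaining indices, for which $\sum d_k^2\le DS$. For (b), take $c=\delta$ and let $\cR'$ consist of the remaining indices in $\cR$. Expanding the product,
\[
\E e^{d(\cR')/D}\le\E\prod_{k}\big(1+\mathbf 1_{\{k\in\cR'\}}\,2d_k/D\big)\le e^{2\delta S/D}.
\]
So $\P(d(\cR')>3\delta S)\le e^{1-N}$. For (c), use $\E(Z(\theta)-z)_+\le(b\,\P(Z(\theta)>z))^{1/2}$, Fubini's theorem and Markov's inequality.
\end{proof}

\begin{lemma}[Few bad levels]\label{lem:bad}
For every $\delta\in(0,1)$ there is $\Lambda=\Lambda(\delta)$ with the following property. Call $k<n$ \emph{bad} if $Q_{k+1}>\Lambda d_k$. Then the bad levels lie in $\cR_0\cup\cR$, where $d(\cR_0)\le\delta S$ and $\P(A\subset\cR)\le\delta^{\#A}$ for all $A$.
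\end{lemma}
\begin{proof}
Let $\Lambda_0$ be large. Call $j<n$ a \emph{failure} if $Q_{j+1}>\Lambda_0d_j$ and $Q_j>\frac23Q_{j+1}$. By Lemma \ref{lem:Q}(b) and Markov's inequality, this has probability at most $p=C\Lambda_0^{-1/3}$ given $\cF_{j+1}$. So any $m$ prescribed levels all fail with probability at most $p^m$. Let $\cR$ be the set of $k$ such that, for some $l\ge1$, at least $l/50$ of the levels $k+1,\dots,k+l$ are failures.

Suppose that $\emptyset\ne A\subset\cR$. Take $k_1=\min A$ with a corresponding length $l_1$, then the least $k_2\in A$ with $k_2\ge k_1+l_1$, and so on. This gives disjoint intervals of total length $l\ge\#A$, determined by $(l_1,l_2,\dots)$, which contain at least $l/50$ failures. There are at most $2^l$ choices for the lengths and $2^l$ for the set of failures. Hence
$\P(A\subset\cR)\le\sum_{l\ge\#A}(4p^{1/50})^l\le\delta^{\#A}$
if $\Lambda_0$ is large enough.

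Now let $k\notin\cR$, and let $j>k$ be the first level with $j=n$ or $Q_{j+1}\le\Lambda_0d_j$. Then $Q_j\le64\Lambda_0d_j$. At each level $m$ strictly between $k$ and $j$, the ratio $Q_m/Q_{m+1}$ is at most $\frac23$, except at failures, where it is at most $64=\frac23\cdot96$. As $\frac23\cdot96^{1/50}<\frac34$,
\[
Q_{k+1}\le64\Lambda_0\tilde d_k,\qquad\text{where }\ \tilde d_k=\sum_{l=k+1}^n(3/4)^{l-k-1}d_l .
\]
Since $\sum\tilde d_k\le4S$, we can take $\cR_0=\{k:\tilde d_k>4d_k/\delta\}$ and $\Lambda=256\Lambda_0/\delta$.
\end{proof}

\begin{proposition}\label{prop:dev}
For every $\delta>0$, the events $\{|V\Fav(K_n)-\pi|>\delta\}$ are negligible.
\end{proposition}
\begin{proof}
It suffices to prove this for small $\delta$, with $C\delta$ in place of $\delta$ and $C$ absolute. Let $\Lambda=\Lambda(\delta)$, and let $w$ be the sum of $d_k$ over the bad levels. By Lemmas \ref{lem:Y}, \ref{lem:conc} and \ref{lem:bad}, for each $\theta$ and $\tau$ we have, outside a negligible event,
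\begin{equation}\label{eq:typ}
w\le5\delta S,\qquad|Y-V|\le\delta S .
\end{equation}

\emph{Upper bound.} Take $\tau=1$ and $X_k'=\min(X_k,\Lambda d_k/\delta)$. Then $\E_k(X_k-X_k')$ is $O(d_k)$ at bad levels, and by \eqref{eq:X2} it is $O(\delta d_k)$ at the others. By \eqref{eq:rec}, \eqref{eq:typ} and Lemmas \ref{lem:conc}(a) and \ref{lem:Y}(a), outside a negligible event
\[
\frac1{L_0}\ge\sum X_k'\ge\sum\bar X_k-C\delta S\ge V-C\delta S-CB-\frac{C\eps}{L_0}.
\]
Thus $\{VL_0>1+C\delta\}$ is negligible. Integrate in $\theta$ using Lemmas \ref{lem:moments} and \ref{lem:conc}(c).

\emph{Lower bound.} Here we integrate in $\theta$ before applying the martingale inequality. Choose $\tau$ so that $L_n=1/(\delta S)$, which is possible for large $n$. By monotonicity of \eqref{eq:u}, $L_0(\theta)\le|\proj_\theta K_n|$.

Bounding $u_{k+1}$ by a sum of translates of $u_n$ gives $L_{k+1}-L_k\le\tau^2\sum|\proj_\theta D\cap\proj_\theta D'|$. The sum runs over the at most $4^{2n-k}$ pairs of generation $n$ discs that split at level $k$. Each term has $\theta$-integral $O(r_n^2/r_k)$, so $\int_0^\pi(L_{k+1}-L_k)\,d\theta\lesssim L_n^2d_k$. Put
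\[
\eta=\frac\delta S,\qquad U_k(\theta)=\frac1{L_k+\eta}-\frac1{L_{k+1}+\eta}\ge0 .
\]
Then $\int_0^\pi U_k\,d\theta\lesssim\delta^{-4}d_k$ for all choices of the angles. By Lemma \ref{lem:conc}(a), outside a negligible event
\begin{equation}\label{eq:U}
\int_0^\pi\frac{d\theta}{L_0+\eta}\le C\delta S+\int_0^\pi\sum_{k<n}\E_kU_k\,d\theta .
\end{equation}
By \eqref{eq:rec}, $U_k\le\min(2X_k,\,X_k+2L_nX_k^2)$. Use the first bound at bad levels, and the second together with \eqref{eq:X2} at the others. This gives $\sum\E_kU_k\le\sum\bar X_k+Cw+o(S)$. Moreover, by Lemma \ref{lem:Y}(a) and $\bar X_k,Y_k\lesssim d_k$,
\[
\sum|\bar X_k-Y_k|\lesssim B+\min(S,\eps/L_0)\le B+\frac{2\delta}{L_0+\eta}
\]
once $\eps\le\delta$ (consider the cases $L_0<\eta$ and $L_0\ge\eta$). Insert these bounds in \eqref{eq:U}, and integrate \eqref{eq:typ} by Lemma \ref{lem:conc}(c). Outside a negligible event we obtain
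\[
(1-C\delta)\int_0^\pi\frac{d\theta}{L_0+\eta}\le\pi V+C\delta S .
\]
By Cauchy--Schwarz, $\Fav(K_n)+\pi\eta\ge(1-C\delta)\pi/V$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sync} when \eqref{eq:P} holds]
Keeping only the largest terms shows that $N_n(c/m)\le\lceil N_n(c)/m\rceil$ for integers $m\ge1$. So \eqref{eq:P} implies $\sum(d_n/S_n)\P(E_n)<\infty$ for every negligible sequence $(E_n)$. Apply this to the events of Proposition \ref{prop:dev}. The sum of $d_n/S_n$ over the block $(1+\delta)^j\le S_n<(1+\delta)^{j+1}$ tends to $\log(1+\delta)$. We can therefore choose $n_j$ in the $j$th block, for large $j$, with $\sum\P(E_{n_j})<\infty$. By \eqref{eq:V}, $V_n$ varies by a factor $1+O(\delta)$ for $n_j\le n\le n_{j+1}$. The Borel--Cantelli lemma and the monotonicity of $\Fav(K_n)$ give $\limsup|V_n\Fav(K_n)-\pi|\lesssim\delta$ almost surely. Let $\delta\to0$.
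\end{proof}

\subsection{Necessity of the condition}
We tilt the angles at the heaviest levels. This makes $\E Y$ depend on $\theta$ while almost preserving its average, and so increases the Favard length by strict convexity of $1/x$.

\begin{lemma}\label{lem:tilt}
There is an absolute constant $q_0$ such that for all $j<n$ there are $q\le q_0$ and $b_j$ with the following property. Tilting $\omega_j$ alone changes $\E Y$ by $a_j\cos q\theta$, where $a_j\approx d_j$.
\end{lemma}
\begin{proof}
Let $\mathcal H$ be the weakly compact set of probability measures $H$ on $[-1,1]$ with $\hat H\ge0$. Such measures are even. Define a measure on the circle by
\[
\lambda_H=\sum_{0\le m<m'\le3}H\big(\cos(\omega+m\pi/2)-\cos(\omega+m'\pi/2)\big)\,d\omega .
\]
The six functions of $\omega$ appearing here have no critical values in $[-1,1]$. So these pull-backs make sense for all $H\in\mathcal H$ and are weakly continuous in $H$.

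In the untilted model, let $H\in\mathcal H$ be the image of $\E(\nu_{j+1}*\nu_{j+1})$ under $t\mapsto t/\rho_j$. Let $g(\omega)$ be $4^{j+2}\rho_j\,\E[\sum_{k<j}Y_k\mid\omega_j-\theta=\omega]$ minus its value at $0$. Neither depends on $\theta$. Tilting $\omega_j$ affects $Y_j$ through $J_j$, and $Y_k$ for $k<j$ through $\nu_{k+1}$. The total change in $\E Y$ is
\begin{equation}\label{eq:change}
\frac{1}{4^{j+2}\rho_j}\cdot\frac1{2\pi}\int\big(p_j(\omega+\theta)-1\big)\,(d\lambda_H+g\,d\omega).
\end{equation}
The function \eqref{eq:J} is holomorphic for $|t|<1.3\rho_k$, with derivative $O(r_k^{-2})$. By \eqref{eq:geom}, $g$ therefore lies in the family $\mathcal G$ of $2\pi$-periodic functions that are real on $\R$, and holomorphic and bounded by $C$ on $|\operatorname{Im}\omega|<c$, for absolute $c,C$. This family is compact by Montel's theorem.

We claim that $\lambda_H+g\,d\omega$ is not a multiple of $d\omega$ for any $(H,g)\in\mathcal H\times\mathcal G$. Near $\omega=\pi/4$ we have $\lambda_H=2H(\cos\omega-\sin\omega)\,d\omega$, since the other four arguments are close to $\pm\sqrt2$. So otherwise $H$ would have a real analytic density near $0$. Convolving with Gaussians and using $\hat H\ge0$, we would get $\int\zeta^{2m}\hat H(\zeta)\,d\zeta=2\pi|H^{(2m)}(0)|\le C_H^{m+1}(2m)!$ for all $m$. Then $H$ would be real analytic on $\R$, which contradicts its compact support.

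By compactness, there are $q_0$ and $c_0>0$ such that each of these measures has a Fourier coefficient of modulus at least $c_0$ at some frequency $1\le q\le q_0$. Use this $q$ and the matching phase $b_j$ in \eqref{eq:change}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sync} when \eqref{eq:P} fails]
Fix $\delta$ for which the series diverges. The sum of $d_n/S_n$ over a block $2^j\le S_n<2^{j+1}$ is at most $2$. Minimize $N_n(\delta)$ in each block, and pass to a suitable arithmetic progression of blocks. This gives $n_1<n_2<\cdots$ with
\[
S_{n_{i-1}}\le\tfrac\delta4S_{n_i},\qquad\sum_ie^{-N_{n_i}(\delta)}=\infty .
\]
Let $m$ be a large integer, and let $n=n_i$ with $i$ large. By pigeonholing, there is a set $A$ of levels strictly between $n_{i-1}$ and $n$ such that $\#A\le N_n(\delta)$, $d(A)\ge\delta S/(2mq_0)$, and all its elements are congruent modulo $m$ and have the same $q$ in Lemma \ref{lem:tilt}. Let $\P'$ be the law obtained by tilting all $\omega_j$, $j\in A$, as in that lemma. Then $d\P'/d\P\le e^{N_n(\delta)}$.

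For a given $k$, every element $l$ of $A\cap[k,n]$ except the first has $l-k\ge m$. Tilting it changes $\E Y_k$ by $O((4/9)^{l-k}d_l)$, whatever the other tilts are, by Lemma \ref{lem:Y}(b). So the effects of the individual tilts add up, with an error $O((4/9)^mS)$:
\[
v(\theta):=\E'Y=V+a\cos q\theta+O\big((4/9)^mS\big)+o(S),\qquad a\gtrsim\delta S/m .
\]
Since $v\approx S$ and $V/v=1-(v-V)/V+(v-V)^2/(vV)$,
\[
V\int_0^\pi\frac{d\theta}{v(\theta)}\ge\pi+c(\delta/m)^2-C(4/9)^m-o(1).
\]
Fix $m$ so that the right side is eventually at least $\pi+2c_1$, for some $c_1>0$. By Proposition \ref{prop:dec}, the event $E_i=\{V_{n_i}\Fav(K_{n_i})\ge\pi+c_1\}$ has $\P'(E_i)\to1$.

Fix $s<1$, and let $G_i$ be the event that $\P(E_i\mid\omega_k,\ n_{i-1}\le k<n_i)\ge s$. This conditional probability is the same under $\P'$. Hence $\P'(G_i)\to1$, and $\P(G_i)\ge\frac12e^{-N_{n_i}(\delta)}$ for large $i$. The $G_i$ are independent, so almost surely infinitely many of them occur. The event that $i$ is the last index in $[I,I']$ for which $G_i$ occurs depends only on the $\omega_k$ with $k\ge n_{i-1}$, while $E_i$ depends only on those with $k<n_i$. Given that event, $E_i$ therefore has probability at least $s$. Summing over $i$ and letting $I'\to\infty$, we get $\P(\bigcup_{i\ge I}E_i)\ge s$. Since $s$ and $I$ are arbitrary, almost surely infinitely many $E_i$ occur.
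\end{proof}

\section{Every direction in the independent model}\label{sec:ind}

Fix a small $\delta>0$; constants denoted by $c,C$ in this section may depend on it. For small $r$, write $P_r(\theta)=|\proj_\theta K(r)|$ and $a(r)=\E P_r(\theta)\ge2r$. Let $n$ be the least index with $r_n\le\delta r$, and let $s_k=r_k+r$. For $|\ii|=k$, let $v_k(x)$ be the probability that $x$ lies within distance $r$ of $\proj_\theta((K\cap D_\ii)-c_\ii)$. These functions vanish outside $[-s_k,s_k]$ and obey the averaged recurrence \eqref{eq:u}. Define
\[
M_k(\theta)=\E\big[P_r(\theta)\,\big|\,\omega_\ii,\ |\ii|<k\big]=\int\Big(1-\prod_{|\ii|=k}\big(1-v_k(x-\proj_\theta c_\ii)\big)\Big)dx .
\]
Since $P_{r-2r_n}\le M_n\le P_{r+2r_n}$, we always have
\begin{equation}\label{eq:Mn}
|M_n(\theta)-P_r(\theta)|\le2\delta P_r(\theta).
\end{equation}

Suppose that $r_N\le r\le r_{N-1}$. For $k\le N$, \eqref{eq:CDD} applied to the radii $r_k,r_{k+1},\dots$ gives $4^k\|v_k\|_1\approx(\sum_{l=k}^{N-1}d_l+4^{-N}/r)^{-1}$. By \eqref{eq:geom}, restoring the terms with $l<k$ multiplies this sum by $O((4/3)^k)$. For the boundedly many $k\in(N,n]$ we have $\|v_k\|_1\le4r\le2\|v_N\|_1$. Thus
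\[
\|v_k\|_1\le m_k:=C3^{-k}a(r)\qquad(k\le n).
\]

\begin{lemma}[Regularity]\label{lem:reg}
Let $\gamma=1/50$. For $k\le n$ and all $h$,
\[
\Delta_k(h):=\|v_k(\cdot+h)-v_k\|_1\le Cm_k(|h|/s_k)^\gamma .
\]
\end{lemma}
\begin{proof}
The bound is trivial for $|h|>s_k$. If $r_k\le1000r$, then $v_k$ is an average of indicators of unions of boundedly many intervals, and $m_k\ge2r\gtrsim s_k$, so the bound is clear. For the other $k$ we use downward induction.

Write $1-\prod(1-y_j)=\sum y_j-G(y)$ for $y\in[0,1]^4$. The partial derivatives $\partial_jG=1-\prod_{j'\ne j}(1-y_{j'})$ lie in $[0,1]$. Comparing both $y$ and $y'$ with their coordinatewise minimum, we see that
\begin{equation}\label{eq:G}
G(y)-G(y')\le\sum_j(y_j-y_j')_+\,\mathbf 1\{y_{j'}>0\text{ for some }j'\ne j\}.
\end{equation}
Take $y_j=v_{k+1}(x-t_j)$ and average over the angle. The linear part is $4v_{k+1}$ convolved with the arcsine density on $[-\rho_k,\rho_k]$, so it contributes $O(m_k(|h|/s_k)^{1/2})$ to $\Delta_k(h)$. The $L^1$ norm of $f-f(\cdot+h)$ is twice the integral of its positive part. So by \eqref{eq:G}, the part coming from $G$ contributes at most $4p\,\Delta_{k+1}(h)$, where
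\[
p=\sup_{|z|\le s_{k+1}}\sum_{j=1}^3\P(|z+t_0-t_j|\le s_{k+1})=\frac{2\arcsin(\sqrt2\sigma)+\arcsin\sigma}\pi,\qquad\sigma=\frac{s_{k+1}}{\rho_k}<0.502 .
\]
This expression is convex in $\sigma$, equals $\frac23$ at $\sigma=\frac12$, and stays below $0.7$. So $p\le0.7\min(1,2\sigma)$. Since $m_{k+1}=m_k/3$ and $s_k/s_{k+1}\le2/\sigma$,
\[
4p\,\frac{m_{k+1}}{m_k}\Big(\frac{s_k}{s_{k+1}}\Big)^\gamma\le\frac{2.8}3\,4^\gamma<0.97 .
\]
This closes the induction.
\end{proof}

The radii may decay arbitrarily fast, so a fixed net of directions would be too large. We use a net that depends on the discs.

\begin{lemma}[Fine scales]\label{lem:fine}
For $1\le k\le n$,
\[
\P\Big(\sup_\theta|M_k(\theta)-M_{k-1}(\theta)|>C(3/4)^ka(r)\Big)\le C^k\exp\big(-c(81/64)^k\big).
\]
\end{lemma}
\begin{proof}
Let $\eta=C_1^{-k}$, where $C_1$ is a large integer. For $l\in\{k-1,k\}$ and each pair $z\ne z'$ of centres of generation $l$, mark the directions in which $\proj_\theta(z-z')\in\eta s_l\mathbb Z\cap[-2s_l,2s_l]$. This marks at most $C^k$ directions.

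Consider a closed arc between consecutive marked directions. For each pair, either $|\proj_\theta(z-z')|\ge2s_l$ on the whole arc, or $\proj_\theta(z-z')$ varies on it by at most $\eta s_l$. Join the pairs of the second kind by edges. On the arc, $M_l$ is a sum of translation invariant contributions of the components of this graph. Within a component, relative positions vary by at most $4^l\eta s_l$. By Lemma \ref{lem:reg}, $M_l$ varies on the arc by at most $C4^lm_l(4^l\eta)^\gamma\le C(3/4)^ka(r)$, if $C_1$ is large. So it suffices to consider marked directions.

Condition on the angles $\omega_\ii$ with $|\ii|<k-1$. For every $\theta$, $M_k(\theta)$ is then a function of $4^{k-1}$ independent angles, with mean $M_{k-1}(\theta)$. Changing one angle changes it by at most $8m_k$. Each marked direction is a function of at most two of these angles. Condition on those two as well; this moves the mean by at most $16m_k$, for every $\theta$. By the bounded differences inequality, a further deviation of $(3/4)^ka(r)$ has probability at most $2\exp(-c(81/64)^k)$. Now take a union bound.
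\end{proof}

\begin{lemma}[Coarse scales]\label{lem:coarse}
Let $C_2=32^{2/\gamma}$. If $a(r)\le C_2^{-k}r_k$, then $k<n$, and $|M_k(\theta)-a(r)|\le C2^{-k}a(r)$ for all $\theta$ and all choices of the angles.
\end{lemma}
\begin{proof}
We have $r_k\ge a(r)\ge2r$, so $k<n$. By inclusion--exclusion and Cauchy--Schwarz, $M_k(\theta)$ lies between $4^k\|v_k\|_1-16^k\|v_k\|_2^2$ and $4^k\|v_k\|_1$. Hence so does its mean $a(r)$. Compare $v_k$ with its averages over intervals of length $h=(a(r)s_k)^{1/2}$. Since $0\le v_k\le1$, Lemma \ref{lem:reg} gives
\[
\|v_k\|_2^2\le\frac{m_k^2}h+Cm_k\Big(\frac h{s_k}\Big)^\gamma\le Ca(r)\Big(\frac{a(r)}{r_k}\Big)^{\gamma/2}\le C\,32^{-k}a(r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ind}]
The function $a$ is continuous and increasing, and $a(0+)=0$ by \eqref{eq:CDD}. So the compact intervals
\[
T_k=\{r:\ C_2^{-k-1}r_{k+1}\le a(r)\le C_2^{-k}r_k\}
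\]
cover all small $r>0$. Let $k$ be large and $r\in T_k$. Apply Lemma \ref{lem:coarse} at level $k$, Lemma \ref{lem:fine} at levels $k+1,\dots,n$, and \eqref{eq:Mn}. We find that
\begin{equation}\label{eq:oner}
\P\Big(\sup_\theta|P_r(\theta)/a(r)-1|>3\delta\Big)\le Ce^{-k}.
\end{equation}

We have $2r\le a(r)\le2\cdot4^{k+1}(r_{k+1}+r)$. Hence $\log a(r)$ varies by $O(k)$ on the part of $T_k$ where $r\le r_{k+1}$, and $\log(a(r)/r)$ varies by $O(k)$ on the rest. Both functions are monotone. So $T_k$ can be cut into at most $Ck$ intervals, on each of which $a(r)$ or $a(r)/r$ varies by a factor of at most $1+\delta$. By \eqref{eq:oner} and Borel--Cantelli, almost surely, for all large $k$, we have $\sup_\theta|P_r(\theta)/a(r)-1|\le3\delta$ at all their endpoints. Since $P_r(\theta)$ and $P_r(\theta)/r$ are monotone in $r$, the same bound holds with $5\delta$ on all of $T_k$. Let $\delta\to0$.
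\end{proof}

\section{The largest projection in the synchronized model}\label{sec:max}

In this section $r_k=4^{-k}$, so $d_k=1$ and $V_n\approx n$, and $\tau=1$. The lower bound in Theorem \ref{thm:max} follows from Theorem \ref{thm:sync}. Every component of a projection of $K_n$ has length at least $2\cdot 4^{-n}$, so it suffices to prove the upper bound on a net of $5^n$ equally spaced directions. We show that, apart from an event of probability $O(6^{-n})$, most $X_k$ are close to a fixed continuous function of the angles.

Fix a small $\delta>0$, and choose $p\le\delta$ with $2p^\delta\le\frac16$. We will use the following observation three times.
\begin{itemize}
\item[$(*)$] Let $l$ be fixed. If $E_k\in\cF_k$ and $\P(E_k\mid\cF_{k+l})\le p^l$ for $0\le k\le n-l$, then fewer than $\delta n$ of the $E_k$ occur, except with probability $O(6^{-n})$.
\end{itemize}
Indeed, otherwise at least $\delta n/l$ of them occur in one residue class modulo $l$, and this has probability at most $l\,2^{n/l+1}p^{\delta n}$.

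Fix a direction. We say that a property holds for \emph{most} $k$ if, outside an event of probability $O(6^{-n})$, either $L_0<n^{-2}$ or the property fails for at most $C\delta n+o(n)$ levels, with $C$ absolute. By Lemma \ref{lem:bad} with $p$ in place of $\delta$, we have $Q_k\le\Lambda:=\Lambda(p)$ for most $k$. Write $\beta_{k,l}=\beta_k*\dots*\beta_{k+l-1}$. By \eqref{eq:dom}, $\|h_k-\beta_k*h_{k+1}\|_1\le4\xi_k$. If $L_0\ge n^{-2}$, then $\sum_{k<n}\xi_k\le\log(L_n/L_0)=O(\log n)$. So for each fixed $l$,
\begin{equation}\label{eq:lin}
\|h_k-\beta_{k,l}*h_{k+l}\|_1\le n^{-1/2}\qquad\text{for most }k.
\end{equation}

\begin{lemma}\label{lem:fourier}
For every $\sigma>0$ there is $l$ such that $\sup_{|\zeta|\ge4^{k+l}}|\hat h_k(\zeta)|\le2\sigma$ for most $k$.
\end{lemma}
\begin{proof}
Let $E_k$ be the event that $Q_{k+l}\le\Lambda$ and that the non-negative function $\hat\beta_{k,l}\hat h_{k+l}$ exceeds $\sigma$ at some $|\zeta|\ge4^{k+l}$. By $(*)$ and \eqref{eq:lin}, it suffices to show that $\P(E_k\mid\cF_{k+l})\le p^l$. By scaling we may take $k=0$. The function is then $2$-Lipschitz, so on $E_0$ it exceeds $\sigma/2$ on an interval of length $\sigma/4$ inside $\{|\zeta|\ge4^l\}$. Put
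\[
e_m=\sup_{|t|\ge1}\frac1{2\pi}\int_0^{2\pi}\Big(\frac{\cos(t\cos\omega)+\cos(t\sin\omega)}2\Big)^{2m}d\omega .
\]
Then $e_m\to0$, because the measure of $\{\omega:|\cos(t\cos\omega)|>1-s\}$ tends to zero with $s$, uniformly in $|t|\ge1$. For $m\ge2$, Markov's inequality and Plancherel's theorem give, when $Q_l\le\Lambda$,
\[
\P(E_0\mid\cF_l)\le C_{\sigma,m}\int_{|\zeta|\ge4^l}\hat h_l(\zeta)^2\prod_{j<l}\E\hat\beta_j(\zeta)^m\,d\zeta\le C_{\sigma,m}\Lambda(4e_m)^l .
\]
Choose $m$ with $4e_m\le p/2$, and then choose $l$ large.
\end{proof}

\begin{lemma}\label{lem:smooth}
There is $\lambda\in(0,\delta)$ with the following property. If $\psi_k$ is the triangular probability density on $[-\lambda r_k,\lambda r_k]$, then $|X_k-X_k[h_{k+1}*\psi_{k+1}]|\le\delta$ for most $k$.
\end{lemma}
\begin{proof}
Let $\eta$ be a small multiple of $p\delta$, and choose $l'$ with $4\Lambda(9/16)^{l'}\le\eta^2$. Let $\sigma<\delta$ be small, take $l$ from Lemma \ref{lem:fourier}, and put $\lambda=\sigma4^{-l-l'}$. Let $g=h_{k+l'}-h_{k+l'}*\psi_k$. Since $|1-\hat\psi_k(\zeta)|\le\sigma$ for $|\zeta|\le4^{k+l'+l}$, for most $k$ we have
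\[
\|\hat g\|_\infty\le4\sigma,\qquad4^{-k-l'}\|g\|_2^2\le4\Lambda .
\]
These two conditions are $\cF_{k+l'}$-measurable. When they hold, $l'$ applications of Lemma \ref{lem:Q}(a) give
\[
4^{-k}\|\beta_{k,l'}*g\|_2^2\le\eta^2+Z,\qquad Z\ge0,\qquad\E[Z\mid\cF_{k+l'}]\lesssim(4^{l'}\Lambda\sigma)^{2/3}.
\]
Choose $\sigma$ so small that $\P(Z>\eta^2\mid\cF_{k+l'})\le p^{l'}$. The function $\beta_{k,l'}*g$ is supported in $[-3r_k,3r_k]$. So $(*)$, Cauchy--Schwarz and \eqref{eq:lin} show that $f_k=h_k-h_k*\psi_k$ has $\|f_k\|_1\lesssim\eta$ for most $k$.

Finally, $f_{k+1}$ is supported in $[-\rho_k,\rho_k]$, so $\E_k|X_k[f_{k+1}]|\lesssim\|f_{k+1}\|_1$. When $\|f_{k+1}\|_1\lesssim\eta$, the conditional probability that $|X_k[f_{k+1}]|>\delta$ is thus at most $C\eta/\delta\le p$. Apply $(*)$ once more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Let $H_k=\beta_k*\beta_{k+1}*\cdots$. By scaling,
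\[
F_k:=X_k[H_{k+1}*\psi_{k+1}]=F(\omega_k-\theta,\omega_{k+1}-\theta,\dots),
\]
where $F\ge0$ is a continuous function on the infinite torus that does not depend on $k$ or $n$. We have $W_1(H_k,\nu_k*\nu_k)\le4r_n$. By \eqref{eq:W},
\[
\sum_{k<n}\big|F_k-X_k[h_{k+1}*\psi_{k+1}]\big|=O_\lambda(\log n)\qquad\text{if }L_0\ge n^{-2}.
\]
Also $\E F=\E Y_k+O(\lambda+4^{k-n})$, so $n\E F=V_n+O(\delta n+1)$. Iterating Lemma \ref{lem:Q}(a), with Young's inequality, gives $\E\|\nu_1*\nu_1\|_2^2\lesssim1$ for all $n$. Letting $n\to\infty$, we get $\E F^2\lesssim\E\|H_1*\psi_1\|_2^2\lesssim1$, uniformly in $\lambda$.

Let $\tilde F=\min(F,\delta^{-1/2})$, so that $\E\tilde F\ge\E F-C\sqrt\delta$, and define $\tilde F_k$ likewise. Apply the ergodic theorem on a countable dense set of directions and use uniform continuity. Almost surely, $\frac1n\sum_{k<n}\tilde F_k\to\E\tilde F$ uniformly in $\theta$. By Lemma \ref{lem:smooth} and Borel--Cantelli, almost surely the following holds for all large $n$ and all $5^n$ directions of the net: either $L_0<n^{-2}$, or
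\[
\frac1{L_0}\ge\sum_{k<n}X_k\ge\sum_{k<n}\tilde F_k-C\sqrt\delta\,n\ge V_n-C\sqrt\delta\,n .
\]
Letting $\delta\to0$ gives $\limsup V_n\max_\theta|\proj_\theta K_n|\le1$.
\end{proof}

\section{Estimate of Riesz capacity}\label{sec:cap}

\begin{proof}[Proof of Corollary \ref{cor:cap}]
By Proposition \ref{prop:dec} and Theorem \ref{thm:ind}, $\cI_n\Fav(K_n)\to2\pi^2$ in probability in both models. It remains to show that $\cI_n\Cap_1(K_n)\to1$ in probability.

Let $U(x)=\int|x-y|^{-1}d\mu_n(y)$. Fix $\ii\in[4]^n$, and let $x=c_\ii+r_nz$ with $z$ uniform in the unit disc. By symmetry, $\E U(x)=\cI_n$. Suppose we change all the angles of generation $l$. The contribution to $U(x)$ of points splitting from $x$ at level $k$ changes by $O(d_kr_l/r_k)$ if $k\le l$, and the other contributions do not change. So $U(x)$ changes by $O(d_l)$, by \eqref{eq:geom}. Similarly, changing $z$ changes it by $O(d_n)$. Hence $\Gamma=\|U-\cI_n\|_{L^2(\mu_n)}$ satisfies $\E\Gamma^2\lesssim\eps S^2$. Since $|I_1(\mu_n)-\cI_n|\le\Gamma$, this gives the lower bound for the capacity.

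For the upper bound, let $\sigma$ be a probability measure on $K_n$ with $I_1(\sigma)\le I_1(\mu_n)$. The numbers $g_k=4^k\sum_{|\ii|=k}\sigma(D_\ii)^2$ are non-decreasing in $k$. The sum of $1/r_k$ over the generations in which $x$ and $y$ share a disc is $O(1/|x-y|)$, so $\sum_{k\le n}d_kg_k\lesssim I_1(\sigma)\lesssim S$. Fix $\delta\in(0,1)$, and let $m$ be the largest index with $S_{m,n}\ge\delta S$. Then $g_m\lesssim1/\delta$. On the part of $K_n$ inside a disc of generation $m$, the oscillation of $U$ is $O(S_{m,n})$, which is $O(\delta S)$ for large $n$. By Cauchy--Schwarz,
\[
\int U\,d\sigma\ge\cI_n-C\delta S-g_m^{1/2}\,\Gamma .
\]
The Riesz kernel is positive definite, so
\[
I_1(\sigma)\ge2\int U\,d\sigma-I_1(\mu_n)\ge\cI_n-C\delta S-C\delta^{-1/2}\Gamma .
\]
Since $\Gamma/S\to0$ in probability and $\delta$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
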